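# Superspace renormalization and optimization of the O'Raifeartaigh model to all orders in the LDE parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear delta expansion (LDE) of the minimal O'Raifeartaigh model has so far been renormalized and optimized up to the second order. We obtain its counterterms in closed form to all orders. They are of Kähler type for arbitrary values of the variational parameters, and the same holds in any renormalizable model of chiral superfields. We then show that the interpolation used in the literature breaks down at the fourth order, through an infrared divergence whose coefficient we compute. One supersymmetric mass parameter removes this obstruction and makes every order finite, with no new counterterm. For the resulting expansion we solve the optimization equations at weak coupling, at every sufficiently large odd order $N$. The optimized potential reproduces the leading nonanalytic term of the resummed potential, and the error in the coefficient of the fourth power of the coupling is $O(N^{-3/2})$.

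---

Spontaneous breaking of supersymmetry (SUSY) by an F-term comes with a classically flat direction, so that the vacuum is selected by loop corrections. The O'Raifeartaigh model [1] is the simplest example and a natural test for any method that resums those corrections. One such method is the linear delta expansion (LDE), in which arbitrary masses are added to the free Lagrangian, subtracted as interactions, and finally fixed by an optimization criterion.

Abdalla, Helayël-Neto, Nedel and Senise formulated the LDE in superspace [2] and applied it to the O'Raifeartaigh model [3]. In Ref. [4] they studied its divergences up to the order $\delta^2$ and found a counterterm that appears to renormalize the chiral potential. They concluded that it becomes a Kähler term once the optimized parameters are inserted. At the second order, that conclusion rests on a form of the optimal parameter inferred from $R$ charges. The second-order optimization was later carried out numerically [5]. We know of no treatment beyond this order.

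The present paper deals with arbitrary orders. Its results are the following:

(i) For every renormalizable chiral model, all counterterms of the LDE combine into one Kähler term, before any optimization. For the O'Raifeartaigh model they are all fixed by two wave-function constants, including those of the vacuum graphs. We list them through $\delta^5$.

(ii) The interpolation of Refs. [3–5] is finite through $\delta^3$ and infrared divergent at $\delta^4$. An extension that preserves the $R$ symmetry is finite at all orders and has the same counterterms.

(iii) At weak coupling, the optimization equations of the extended expansion have solutions at arbitrarily high orders. Through the first nonanalytic order in the coupling, the optimized potentials converge to the resummed potential, with an explicit rate.

Several ingredients come from earlier work. The relation between tadpole divergences and anomalous dimensions in softly broken theories is due to Yamada [6] and to Jack, Jones and Wild [7]. Chiku and Hatsuda [8] renormalized optimized perturbation theory for scalar fields by expanding mass-independent counterterms in $\delta$. Result (i) combines these two ideas. The divergence in (ii) is the pseudomodulus analogue of the Goldstone boson problem, whose resummation is known [9, 10]. The scaling of a variational parameter with the order, used in (iii), is familiar from convergence proofs in quantum mechanics [11] and from field-theory studies [12]. In the ordinary loop expansion, supersymmetric potentials are known at three loops [13]; the superfield results there assume that all multiplets are massive. To our knowledge, (ii) and (iii) are new.

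In Section I we set up the interpolated theory, and in Section II we derive the counterterms. Section III checks them against a direct two-loop calculation. Section IV deals with the fourth order and Section V with the optimization. Our Concluding Remarks form Section VI. Appendix A contains the momentum integrals and Appendix B the truncated ring sum.

## I. The interpolated theory in superspace

For a general renormalizable model of chiral superfields, the interpolated Lagrangian is

$$
\mathcal L^\delta=\int d^4\theta\,\bar\Phi_i\Phi_i-\left[\int d^2\theta\,W^\delta+h.c.\right],
$$

$$
W^\delta=\xi_i\Phi_i+\frac12\left[m_{ij}+(1-\delta)\mu_{ij}\right]\Phi_i\Phi_j+\frac{\delta}{3!}\,y_{ijk}\Phi_i\Phi_j\Phi_k .\tag{1}
$$

The variational parameters $\mu_{ij}=\rho_{ij}+b_{ij}\theta^2$ are constant chiral superfields. We shall need the matrix

$$
\mathcal M_{ij}=\frac{\partial^2W^\delta}{\partial\Phi_i\partial\Phi_j}=m_{ij}+(1-\delta)\mu_{ij}+\delta\,y_{ijk}\Phi_k .\tag{2}
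$$

For the minimal O'Raifeartaigh model, the choice of Refs. [3–5] is

$$
W^\delta=\xi\Phi_0+m\Phi_1\Phi_2+\frac{\delta y}{2}\Phi_0\Phi_1^2+(1-\delta)\left(\rho\,\Phi_1\Phi_2+a\,\Phi_0\Phi_1+\frac b2\theta^2\Phi_1^2\right),\tag{3}
$$

with $R$ charges $R_0=R_2=2$ and $R_1=0$. We take $\xi$, $m$ and $y$ real and define

$$
M=m+\rho,\qquad \eta^2=|M|^2+|a|^2,\qquad \kappa=16\pi^2,\qquad \lambda=y^2/\kappa .
$$

The Lagrangian of Ref. [4] has $y=2g$, while its loop formulas are normalized as $y=4g$. The distinction matters only when comparing expressions.

The components of $\Phi_i$ are $(\varphi_i,\psi_i,F_i)$. As in Ref. [4], $\mathcal V^\delta$ is the one-particle irreducible (1PI) potential with the auxiliary fields kept and the vacuum graphs included. Let $T_N$ denote expansion through $\delta^N$, followed by setting $\delta=1$. The approximation of order $N$ is

$$
\mathcal V^{(N)}=T_N\mathcal V^\delta .\tag{4}
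$$

The principle of minimal sensitivity (PMS) requires it to be stationary in the variational parameters.

We work in $4-2\epsilon$ dimensions with $\overline{MS}$ subtraction at the scale $Q$, and write $\overline{\ln}\,x=\ln(x/Q^2)$. As usual in supergraph calculations, the regularization is assumed to respect SUSY. We use two standard theorems:

- Every 1PI supergraph can be written as a single $d^4\theta$ integral [14].
- Once subdivergences are minimally subtracted, the overall divergence of a graph is a polynomial in its masses and external momenta [15].

## II. All-order counterterms

Let us split each superfield into a background and a fluctuation $\chi_i$. The 1PI graphs are built from the superpotential

$$
\frac12\mathcal M_{ij}\chi_i\chi_j+\frac{\delta}{3!}y_{ijk}\chi_i\chi_j\chi_k .
$$

For the moment, regard $\mathcal M$ as an arbitrary spacetime-dependent chiral superfield. Let $S_{ct}[\mathcal M]$ be the sum of the overall counterterms of all 1PI graphs without external $\chi$ legs.

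In a 1PI graph with loops, a cubic vertex carries at most one external leg. When it does, it is the same two-point vertex as an insertion of $\mathcal M$. The integral and its subtractions do not depend on which term of (2) has been inserted. Therefore $S_{ct}$, evaluated on (2), generates the counterterms of graphs with any number of legs. In particular, it removes all subdivergences as well.

By the two theorems above, $S_{ct}$ is the $d^4x\,d^4\theta$ integral of a local polynomial of dimension two in $\mathcal M$, $\bar{\mathcal M}$ and their derivatives. The candidates are $\mathcal M\mathcal M$, $D^2\mathcal M$, their conjugates, and $\bar{\mathcal M}\mathcal M$. All but the last integrate to zero, so that

$$
\mathcal L_{ct}=\int d^4\theta\;\bar{\mathcal M}_{ij}\,C_{ij,kl}\,\mathcal M_{kl},\qquad C=\sum_{\ell\ge1}\delta^{2\ell-2}\,C^{(\ell)}(y,\bar y,\epsilon).\tag{5}
$$

Here $\ell$ is the number of loops and $2\ell-2$ is the number of cubic vertices with three internal lines. The kernel $C$ does not depend on masses, and plays the role of the tadpole kernel of Ref. [7].

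Because divergences are polynomial in the masses, (5) is unchanged when $m+\mu$ is summed into the propagators. The poles cancel identically in $\delta$ at each loop order, and only $\ell\le N/2+1$ loops contribute at the order $\delta^N$. We conclude that *the Kähler term (5) removes the ultraviolet divergences at every order of the LDE, for every value of $\mu_{ij}$.*

Let us specialize to (3). The cubic vertex conserves two $U(1)$ charges, with values $(-2,1,0)$ and $(0,0,1)$ on $(\Phi_0,\Phi_1,\Phi_2)$. The six products $\Phi_i\Phi_j$ have distinct pairs of charges, so $C$ is diagonal. The only entries of $\mathcal M$ that depend on $\theta$ or on the fields are

$$
\mathcal M_{11}=\delta y\Phi_0+(1-\delta)b\theta^2,\qquad \mathcal M_{01}=\delta y\Phi_1+(1-\delta)a .
$$

Setting $a=b=0$ identifies their coefficients in (5) as $(Z_0-1)/(\delta y)^2$ and $(Z_1-1)/(\delta y)^2$. Here

$$
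Z_i=1+\sum_{\ell\ge1}Z_i^{(\ell)}(\delta^2\lambda)^\ell
$$

are the ordinary wave-function constants at coupling $\delta y$. The constant $a$ drops out of the superspace integral, and we find

$$
\boxed{\;\mathcal L_{ct}=\int d^4\theta\left\{(Z_0-1)\left|\Phi_0+\frac{1-\delta}{\delta y}\,b\,\theta^2\right|^2+(Z_1-1)\,\bar\Phi_1\Phi_1\right\}.}\tag{6}
$$

No negative power of $\delta$ occurs, since $Z_0-1=O(\delta^2)$. The counterterm $\bar b\int d^2\theta\,\Phi_0$ met in Ref. [4] is the cross term of this square, and the vacuum counterterm is its $|b|^2$ term.

To see what truncation does, put $u=yF_0-b$. The part of (6) that contains $F_0$ and $b$ is $y^{-2}\sum_\ell Z_0^{(\ell)}\lambda^\ell\delta^{2\ell-2}|b+\delta u|^2$. Applying $T_N$ to it gives

$$
\begin{aligned}
N=2n:&\qquad \sum_{\ell=1}^{n}Z_0^{(\ell)}\lambda^\ell|F_0|^2+Z_0^{(n+1)}\lambda^{n+1}\frac{|b|^2}{y^2},\\
N=2n+1:&\qquad \sum_{\ell=1}^{n+1}Z_0^{(\ell)}\lambda^\ell|F_0|^2-Z_0^{(n+1)}\lambda^{n+1}\frac{|u|^2}{y^2}.
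\end{aligned}\tag{7}
$$

At even orders the terms linear in $F_0$ cancel for any $b$. At the first order the PMS gives $u=0$, which is why a pure wave-function counterterm emerged in Ref. [4]. At higher orders the optimum need not have $u=0$. This causes no difficulty: one subtracts with (6) and then optimizes a finite function.

The constants follow from the anomalous dimensions $\gamma_i=\frac12\,d\ln Z_i/d\ln Q$. Since $Q^{2\epsilon}\lambda/(Z_0Z_1^2)$ is scale independent,

$$
\frac{d\ln Z_i}{d\ln\lambda}=\frac{\gamma_i}{\gamma_0+2\gamma_1-\epsilon}.
$$

The general results of Ref. [16], Eqs. (2.3), (2.6b) and (5.1) there, give for our vertex

$$
\gamma_0=\tfrac12\lambda-\lambda^2+\left(\tfrac32+3\zeta(3)\right)\lambda^3+\dots,\qquad \gamma_1=\lambda-\tfrac32\lambda^2+\dots
$$

Integrating, we obtain

$$
\begin{aligned}
&Z_0^{(1)}=-\frac1{2\epsilon},\qquad Z_0^{(2)}=-\frac1{2\epsilon^2}+\frac1{2\epsilon},\qquad Z_0^{(3)}=-\frac{3}{4\epsilon^3}+\frac{5}{4\epsilon^2}-\frac{1+2\zeta(3)}{2\epsilon},\\
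&Z_1^{(1)}=-\frac1{\epsilon},\qquad\ \ Z_1^{(2)}=-\frac3{4\epsilon^2}+\frac3{4\epsilon}.
\end{aligned}\tag{8}
$$

Equations (6) and (8) give every counterterm through the order $\delta^5$.

## III. Order two results

Equation (6) predicts the divergences of vacuum graphs from those of two-point functions, and this can be tested directly. We take $a=0$ and $b$ real, with a real $F_0$ as the only background, and write $x=|M|^2$ and $\int_k=\int d^Dk/(2\pi)^D$.

The one-loop graphs sum to

$$
\frac12\int_k\ln\left[1-\frac{(b+\delta u)^2}{(k^2+x_\delta)^2}\right]=-\frac{(b+\delta u)^2}{2\kappa\epsilon}+\text{finite},\tag{9}
$$

where $x_\delta=|m+(1-\delta)\rho|^2$. The pole is cancelled by the $Z_0^{(1)}$ term of $-\mathcal L_{ct}$. With $y=4g$, it reproduces the two order-$\delta$ poles of Ref. [4]. It also reproduces the three one-loop poles of order $\delta^2$ found there, up to a common sign; ours is fixed by (9).

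For the two-loop vacuum graphs we use the second difference

$$
\Delta[h(\omega)]=h(x+b)+h(x-b)-2h(x)
$$

and the tadpole integral $J(\omega)=\int_k(k^2+\omega)^{-1}$. Appendix A gives

$$
\mathcal V_{2\text{-loop}}=-\frac{\delta^2y^2}{2\kappa\epsilon}\,\Delta[\omega J(\omega)]-\frac{\delta^2y^2b^2}{2\kappa^2}\left(\frac1{\epsilon^2}-\frac1\epsilon\right)+\text{finite}.\tag{10}
$$

The first term contains a pole multiplying logarithms of the variational parameters, so it is not removed by a polynomial vacuum counterterm. It requires $Z_1$, which is not among the counterterms listed in Ref. [4]. This constant replaces $k^2$ by $Z_1k^2$ in (9), and adds at the order $\delta^2$

$$
\frac{Z_1-1}{2}\,\Delta\left[\int_k\frac{k^2}{k^2+\omega}\right]=\frac{\delta^2y^2}{2\kappa\epsilon}\,\Delta[\omega J(\omega)] .
$$

This cancels the first term of (10). The second is cancelled by the vacuum counterterm $-\delta^2Z_0^{(2)}\lambda^2b^2/y^2$, with exactly the double and simple poles of (8).

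## IV. Order four results

Ultraviolet finiteness does not yet imply that the expansion exists. Consider (3) with $M\neq0$ and $0<|b|<\eta^2$. We allow arbitrary constant $\varphi_0$, $\varphi_1$ and $F_0$, and set $F_1=0$ as in Refs. [3–5]. The quadratic superpotential of the fluctuations is

$$
\chi_1(\mathcal M_{01}\chi_0+\mathcal M_{12}\chi_2)+\tfrac12\mathcal M_{11}\chi_1^2 .
$$

Both $\mathcal M_{01}$ and $\mathcal M_{12}$ are independent of $\theta$. A unitary rotation of $(\chi_0,\chi_2)$, analytic near $\delta=0$, therefore isolates a multiplet $\chi_L$ that is exactly massless. All other fields are massive. At $\delta=0$,

$$
\chi_H=\frac{a\chi_0+M\chi_2}{\eta},\qquad \chi_0=\frac{M\chi_L+\bar a\chi_H}{\eta}.
$$

Each cubic vertex has at most one $\chi_L$ leg. A two-loop graph thus has at most one massless line, whose singularity $1/k^2$ is integrable. Derivatives with respect to $\delta$ act only on couplings and massive propagators. Hence the one- and two-loop contributions are infrared finite at every order in $\delta$, and the expansion exists through $\delta^3$.

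At the order $\delta^4$ the three-loop vacuum graphs enter, with the propagators of $\delta=0$. They have at most two massless lines. If these carry independent momenta, the singularity is at worst $1/(p^2q^2)$ and is integrable. Otherwise, cutting both lines disconnects the graph, which is then a ring with two one-loop self-energies.

The $R$ symmetry forbids a mass for $\psi_L$, a term $\varphi_L^2$, and mixing between $\varphi_L$ and $F_L$. The fermion self-energy therefore vanishes linearly at $k=0$, and the fermionic and auxiliary rings are infrared finite. The only graph left is the scalar ring

$$
-\frac{\delta^4}{2}\int_k\frac{\Pi_L(k^2)^2}{k^4}.\tag{11}
$$

The value $\Pi_L(0)$ follows from the one-loop potential. For $\mathcal M_{11}=X+b\theta^2$, the massive scalars have the potential

$$
|X\varphi_1+\eta\varphi_H|^2+\eta^2|\varphi_1|^2+\mathrm{Re}(b\varphi_1^2).
$$

We integrate out $\varphi_H$ and use the cancellation against the fermions at $b=0$. The result is

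$$
\frac12\int_k\ln\left(1-\frac{|b|^2}{\mathcal D^2}\right),\qquad \mathcal D=k^2+\eta^2+\frac{|X|^2k^2}{k^2+\eta^2}.
$$

A constant $\varphi_L$ gives $X=\delta yM\varphi_L/\eta$. Expanding in $|X|^2$, we find $\Pi_L(0)=y^2(|M|^2/\eta^2)P(\eta^2,b)$, where

$$
\begin{aligned}
P(x,b)&=\int_k\frac{|b|^2k^2}{(k^2+x)^2\left[(k^2+x)^2-|b|^2\right]}\\
&=\frac{x}{2\kappa r}\left[(1+r)^2\ln(1+r)-(1-r)^2\ln(1-r)-2r\right],\qquad r=\frac{|b|}{x}.
\end{aligned}\tag{12}
$$

This is the familiar one-loop mass of the pseudomodulus (see Ref. [17]). The first line shows that it is strictly positive. With an infrared cutoff $k_0$ in (11), the complete fourth-order term is

$$
\boxed{\;\mathcal V^\delta\Big|_{\delta^4}=\frac{y^4|M|^4}{2\kappa\,\eta^4}\,P(\eta^2,b)^2\,\overline{\ln}\,k_0^2+\text{terms finite as }k_0\to0 .}\tag{13}
$$

Thus *the interpolation (3) diverges at the order $\delta^4$ for all $a$, $b$ and $\rho$ with $M\neq0$ and $0<|b|<\eta^2$.* This range includes the first-order optimum whenever $F_0\ne0$ and the massive scalars have positive squared masses.

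No choice of $R$-symmetric masses for $\Phi_0$, $\Phi_1$ and $\Phi_2$ lifts the massless multiplet, since two superfields of charge 2 must pair with a single one of charge 0. We therefore introduce a canonically normalized superfield $\Phi_3$, with $R_3=0$, and set

$$
W^\delta\to W^\delta+(1-\delta)\,\sigma\,\Phi_0\Phi_3,\tag{14}
$$

with $\sigma$ independent of $\theta$. At $\delta=1$ the new multiplet is free and decoupled, so the original model is recovered.

At $\delta=0$ the fermion mass matrix has determinant $\sigma^2M^2$, and the quadratic scalar potential is

$$
|a\varphi_1+\sigma\varphi_3|^2+|a\varphi_0+M\varphi_2|^2+|M\varphi_1|^2+|\sigma\varphi_0|^2+\mathrm{Re}(b\varphi_1^2).
$$

It is positive definite for $\sigma\ne0$ and $|b|<|M|^2$. All propagators are then bounded at small momenta. The new entry of $\mathcal M$ is a $\theta$-independent constant and drops out of (5). The $Z_i$ are unchanged, because $\Phi_3$ has no cubic vertex.

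Hence *for $\sigma\neq0$ and $|b|<|M|^2$, the expansion defined by (14) and (6) is ultraviolet and infrared finite at all orders.*

The construction extends to any model (1). One adds a partner $\Phi_i'$ for each $\Phi_i$, with the term $(1-\delta)\sigma\Phi_i\Phi'_i$. The enlarged supersymmetric mass matrix is always invertible, and the scalar mass matrix is positive for sufficiently small $b_{ij}$.

## V. Optimization at order $N$

We now ask whether the extended expansion approaches the right answer. We set $\rho=0$, so that the variational parameters are $a$, $b$ and $\sigma$. The background is the $R$-symmetric one, in which only a real $F_0$ is nonzero, and we assume $0<B<m^2$ with $B=yF_0$. Weak coupling means $y\to0$ at fixed $m$, $B$ and $Q$, which is the ordering of the loop expansion.

The function $\mathcal V^{(N)}$ is even in $a$, as one sees from $\Phi_{1,2}\to-\Phi_{1,2}$. It is independent of the phase of $\sigma$, and at $a=0$ it is invariant under $b\to\bar b$. The PMS equations for $a$, $\mathrm{Im}\,b$ and $\arg\sigma$ are therefore solved by $a=0$ with $b$ and $\sigma$ real. In that case

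$$
\mathcal V^\delta=V_0+U\!\left(\delta y,\;b+\delta u,\;(1-\delta)^2\sigma^2\right),\qquad u=B-b,\tag{15}
$$

where $V_0=-F_0^2+2\xi F_0$. The function $U(y,B,z)$ is the renormalized sum of loop graphs in which $\varphi_0$, $\psi_0$ and $F_0$ have propagators with denominator $k^2+z$ and numerators $1$, $\not k$ and $-k^2$.

We need $U$ for $z$ of order $y^2$, and we obtain it from the large-mass expansion [18], in the spirit of Ref. [10]. That theorem expresses a Euclidean graph as a sum over the subgraphs that contain all heavy lines and whose components are 1PI with respect to the light lines. Each component is Taylor expanded in the light masses and in its external momenta, and is inserted as a local vertex in the reduced graph. The remainder has the order of the first omitted power, up to logarithms. Here the heavy lines are those of $\Phi_1$ and $\Phi_2$.

Assign weight 1 to $y$ and weight 2 to $z$. When the subgraph is the whole graph, one gets a power series in $y^2$ and $z$. Its one-loop term is independent of $z$.

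In all other terms the reduced graph is 1PI, so each vertex $v$ has at least two light legs and carries $y^{n_v}$ with $n_v\ge2$. Let $d_v$ be the dimension of the vertex, counting $\varphi_0,\psi_0,F_0,\partial,z$ as $1,\frac32,2,1,2$. By dimensional analysis, the term has weight

$$
4+\sum_v\,(d_v-4+n_v).\tag{16}
$$

The only Lorentz and $R$ invariant operator with at least two fields and $d_v<4$ is $|\varphi_0|^2$. Its one-loop coefficient is

$$
\Pi=y^2P(m^2,B),
$$

and this vertex contributes zero to the sum in (16). Its higher-loop coefficients and all other vertices contribute at least two.

The reduced graphs of weight four are therefore exactly the scalar rings, whose sum is $\int_k\ln[1+\Pi/(k^2+z)]$. Its pole is proportional to $2z\Pi+\Pi^2$ and cancels against the power series, since $U$ is finite. We arrive at

$$
U=V_1(B)+y^2V_2(B)+y^4V_3(B)+y^2z\,h(B)+f(z+\Pi)-f(z)+\dots,\tag{17}
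$$

$$
f(z)=\frac{z^2}{2\kappa}\left(\overline{\ln}\,z-\frac32\right).
$$

The functions $V_\ell$ and $h$ are smooth for $0<B<m^2$, and $V_1$ is the Coleman–Weinberg term. We shall not need the others explicitly.

The omitted terms have weight at least six: their $y^{2j}$ coefficient is $O(z^{3-j})$ up to logarithms. This estimate survives the derivatives $\partial_B$ and $z\partial_z$, which only produce graphs of the same kind with further insertions. It may therefore be used under $T_N$.

Letting $z\to0$ after summing the rings gives the resummed potential through the order $y^4$,

$$
\mathcal V_{res}=V_0+V_1+y^2V_2+y^4V_3+\frac{\Pi^2}{2\kappa}\left(\overline{\ln}\,\Pi-\frac32\right).\tag{18}
$$

The last term behaves as $y^4\ln y$, and so cannot arise at any finite order of ordinary perturbation theory.

Let us compare (18) with the LDE at an order $N\ge4$. We put

$$
\sigma^2=\Pi/t,\qquad u=y^{4/(N+1)}\nu,
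$$

with $(\nu,t)$ in a compact subset of $\mathbb R\times(0,\infty)$, and apply $T_N$ to each term of (17).

- By Taylor's theorem, the first term gives $V_1(B)+c_Nu^{N+1}+O(u^{N+2})$, with $c_N=-V_1^{(N+1)}(B)/(N+1)!$. Expanding the logarithm in (9) shows that the coefficients of $B^4,B^6,\dots$ in $V_1$ are all negative. Hence $c_N>0$.
- The second term gives $y^2V_2(B)+O(y^2u^{N-1})$. The error is $o(y^4)$ because $N>3$.
- In the remaining terms, replacing $b+\delta u$ by $B$ costs $O(y^4|u\ln y|)=o(y^4)$. After this replacement we use $T_N\delta^4=1$ and $T_N[\delta^2(1-\delta)^2]=0$. The term with $h$ disappears.
- With $w_0=(1-\delta)^2$ and $w=w_0+t\delta^2$, the rings give $T_N[f(\sigma^2w)-f(\sigma^2w_0)]=f(\Pi)+\Pi^2R_N(t)/2\kappa$, where

$$
R_N(t)=t^{-2}\,T_N\!\left[w^2\ln w-w_0^2\ln w_0\right]-\ln t .\tag{19}
$$

Collecting these contributions, we have, uniformly on the compact set,

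$$
\mathcal V^{(N)}=\mathcal V_{res}+y^4c_N\nu^{N+1}+\frac{\Pi^2}{2\kappa}R_N(t)+o(y^4).\tag{20}
$$

The coefficient of $y^4\ln y$ is thus exact at every order $N\ge4$.

The function $R_N$ is evaluated in Appendix B, where we show that

$$
R_N(t)=\frac{16\,\mathrm{Im}\,(1+i\sqrt t\,)^{N-1}+\Theta}{t^{3/2}(N-1)(N-2)(N-3)},\qquad |\Theta|\le\frac{36\,(1+t)^{(N+1)/2}}{N\sqrt t}.\tag{21}
$$

At fixed $t$ this sequence is unbounded, so the variational parameter must depend on the order.

Consider the window $1/N\le t\le4/N$. There $1\le(1+t)^{(N\pm1)/2}\le e^3$, so that $\Theta=O(N^{-1/2})$ and $R_N=O(N^{-3/2})$ uniformly. The phase $(N-1)\arctan\sqrt t$ sweeps an interval of length asymptotic to $\sqrt N$. For large $N$, $R_N$ is then successively positive, negative and positive, and has a local minimum $t_N$ inside the window. The minimum is strict, since $R_N$ is analytic and not constant.

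Now take $N$ odd. By (20), $y^{-4}(\mathcal V^{(N)}-\mathcal V_{res})$ converges uniformly to a function with a strict local minimum at $(\nu,t)=(0,t_N)$. On the boundary of any small rectangle about that point, its values exceed the central value once $y$ is small enough. It therefore has an interior minimum, which solves the two remaining PMS equations and tends to $(0,t_N)$ as $y\to0$.

We have shown that *for every sufficiently large odd $N$, and for $y$ small enough at that $N$, the PMS equations have a solution*

$$
a_0=0,\qquad b_0=yF_0+o\!\left(y^{4/(N+1)}\right),\qquad \sigma_0^2=\frac{\Pi}{t_N}\,[1+o(1)],\qquad \frac1N<t_N<\frac4N,\tag{22}
$$

*at which*

$$
\boxed{\;\lim_{y\to0}\;\frac{\mathcal V^{(N)}(a_0,b_0,\sigma_0)-\mathcal V_{res}}{\Pi^2/2\kappa}=R_N(t_N)=O\!\left(N^{-3/2}\right).}\tag{23}
$$

The numbers $t_N$ and $R_N(t_N)$ do not depend on the parameters of the model.

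## VI. Concluding Remarks

The conclusion of Ref. [4], that only the Kähler potential is renormalized, holds at all orders and in every renormalizable chiral model. It needs no information about the optimal parameters, provided the Kähler potential is understood to include the spurion masses, as in (5).

The obstacle to higher orders in the O'Raifeartaigh model lies in the infrared. The pseudomodulus is left massless by the interpolation (3), and the expansion fails at $\delta^4$. The parameter $\sigma$ removes the divergence without changing the counterterms. The PMS then has solutions that tie $\sigma$ to the radiative mass of the pseudomodulus and recover the nonanalytic term of the potential from finitely many graphs.

The convergence result has a definite scope. It concerns the $R$-symmetric background and the terms through $y^4$, with $y\to0$ taken before $N\to\infty$. The PMS has several solutions, and (23) applies to those in the window (22). We have not proved convergence at fixed coupling. That question remains open, as does the extension to D-term breaking.

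## Appendix A: Momentum space integrals

We compute the two-loop vacuum graphs at $a=0$, keeping a squared mass $z$ for the multiplet $\Phi_0$. For a superspace evaluation in the ordinary loop expansion, see Ref. [19].

Let $G_\omega(k)=1/(k^2+\omega)$. The propagators of $\Phi_1$ that enter are

$$
\langle\varphi_1\bar\varphi_1\rangle=S=\tfrac12(G_{x+b}+G_{x-b}),\qquad \langle F_1\bar F_1\rangle=-k^2G_x ,
$$

and a fermion propagator of squared mass $x$. Since $\langle\Phi_0\Phi_0\rangle=0$, each graph joins a vertex to its conjugate. The vertices $F_0\varphi_1^2$, $\varphi_0\varphi_1F_1$, $\varphi_0\psi_1\psi_1$ and $\varphi_1\psi_0\psi_1$ give, in this order,

$$
\begin{aligned}
\mathcal V_{2\text{-loop}}=\delta^2y^2\int_p\int_qG_z(k)\Big[&\tfrac12k^2S(p)S(q)+q^2S(p)G_x(q)\\
&+p\cdot q\;G_x(p)G_x(q)+2k\cdot q\;S(p)G_x(q)\Big],
\end{aligned}
$$

with $k+p+q=0$. We use $q^2+2k\cdot q=p^2-k^2$ and $2p\cdot q=k^2-p^2-q^2$, and define $K=S-G_x=\frac12\Delta[G_\omega]$. Then

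$$
\mathcal V_{2\text{-loop}}=\delta^2y^2\int_p\int_qG_z(k)\left[\tfrac12k^2K(p)K(q)+p^2K(p)G_x(q)\right].\tag{A1}
$$

This vanishes at $b=0$, as SUSY requires. At $k=0$ the bracket integrates to $P(x,b)$, which is an independent check of (12).

At $z=0$, Eq. (A1) becomes

$$
\mathcal V_{2\text{-loop}}=\delta^2y^2\left\{\tfrac18\left(\Delta[J(\omega)]\right)^2-\tfrac12\Delta[\omega\,I(\omega,x,0)]\right\},\tag{A2}
$$

where $I(x_1,x_2,x_3)=\int_p\int_qG_{x_1}(p)G_{x_2}(q)G_{x_3}(k)$. Its poles are [20]

$$
I(x_1,x_2,x_3)=\frac1{\kappa\epsilon}\sum_iJ(x_i)+\frac{x_1+x_2+x_3}{2\kappa^2}\left(\frac1{\epsilon^2}-\frac1\epsilon\right)+\text{finite},
$$

with $J$ kept in $D$ dimensions. The pole of $J(\omega)$ is linear in $\omega$, so $\Delta[J]$ is finite. Using $\Delta[\omega]=0$ and $\Delta[\omega^2]=2b^2$, we obtain (10).

## Appendix B: The truncated ring sum

Let $\tau=\sqrt t$ and $\alpha=1+i\tau$, so that $w=(1-\alpha\delta)(1-\bar\alpha\delta)$. We write

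$$
\ln(1-\alpha\delta)=-\int_0^\alpha\frac{\delta\,d\beta}{1-\beta\delta},
$$

along the straight segment. For a polynomial $p$ of degree at most $N+1$, the geometric series gives, monomial by monomial,

$$
\frac{p(1)}{1-\beta}-T_N\frac{p(\delta)}{1-\beta\delta}=\frac{\beta^{N+1}p(1/\beta)}{1-\beta}.
$$

For $N\ge4$ we may take $p=\delta w^2$. Adding the complex conjugate, we find

$$
T_N[w^2\ln w]-t^2\ln t=2\,\mathrm{Re}\int_0^\alpha d\beta\;\frac{\beta^{N-4}(\beta-\alpha)^2(\beta-\bar\alpha)^2}{1-\beta}.
$$

At $t=0$ the right side equals $12/(Nd_N)$, with $d_N=(N-1)(N-2)(N-3)$. Therefore

$$
t^2R_N(t)=2\,\mathrm{Re}\int_0^\alpha d\beta\;\frac{\beta^{N-4}(\beta-\alpha)^2(\beta-\bar\alpha)^2}{1-\beta}-\frac{12}{Nd_N}.\tag{B1}
$$

For example, $R_7=\frac1{5t}-\frac{13}6-\ln t+t$, with its minimum at $t=\frac12(1+3/\sqrt5)$.

To estimate (B1), put $\beta=s\alpha$ with $0\le s\le1$, and let $\zeta=1-\beta$. Then

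$$
\phi(s)\equiv\frac{(\beta-\bar\alpha)^2}{1-\beta}=\zeta-2i\tau-\frac t\zeta .
$$

At $s=1$ we have $\zeta=\zeta_1=-i\tau$ and $\phi(1)=-4i\tau$. Along the segment, $|\zeta-\zeta_1|=(1-s)|\alpha|$. Also $|\zeta|\ge\tau/|\alpha|$, which is the distance from 1 to the line through 0 and $\alpha$. Hence

$$
|\phi(s)-\phi(1)|=|\zeta-\zeta_1|\left|1+\frac{t}{\zeta\zeta_1}\right|\le2|\alpha|^2(1-s).
$$

The integral in (B1) equals $\alpha^{N-1}\int_0^1ds\,s^{N-4}(1-s)^2\phi(s)$, and

$$
\int_0^1ds\,s^{N-4}(1-s)^2=\frac2{d_N},\qquad \int_0^1ds\,s^{N-4}(1-s)^3=\frac6{Nd_N}.
$$

It follows that

$$
\left|\,t^2R_N(t)-\frac{16\,\tau\,\mathrm{Im}\,\alpha^{N-1}}{d_N}\right|\le\frac{24|\alpha|^{N+1}+12}{Nd_N}\le\frac{36|\alpha|^{N+1}}{Nd_N},
$$

which is (21).
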